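\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\E}{{\cal E}}
\newcommand{\EAC}{{\cal EC}}
\newcommand{\CC}{{\cal C}}
\newcommand{\PK}{{\rm PK}}
\newcommand{\SCH}{{\rm SCH}}
\newcommand{\EC}{{\rm EC}}
\newcommand{\ld}{\operatorname{lin.dim}}
\newcommand{\trd}{\operatorname{tr.deg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\ssp}{\operatorname{span}}
\newcommand{\qftp}{\operatorname{qftp}}
\newcommand{\stp}{\operatorname{sttp}}
\newcommand{\subs}{\subseteq}
\newcommand{\st}{{}^*}

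\begin{document}
\title{The theory of exponential sums via ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zilber proved that an exponentially-algebraically closed field with raising to
powers has a superstable, near model complete theory, in which the kernel of
exponentiation is a stably embedded pure group, and he gave axioms for it.

We give a short proof of this theorem directly from the theorems of Ax and
Laurent. The analysis of atypical intersections is replaced by one chain of
subspaces in an ultraproduct. The chain shows that self-sufficiency is a
first-order property, and it also supplies the generic elements needed for the
back-and-forth argument.
\end{abstract}

\section{Introduction}

An equation such as $e^x+e^{\sqrt2x}+1=0$ combines a linear condition on a
tuple, here $x_2=\sqrt2x_1$, with an algebraic condition on its exponential,
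here $z_1+z_2+1=0$. Every system of exponential sums with exponents in a field
$K$ splits in this way. Such systems can therefore be studied in any
{\em field with raising to powers}: a $K$-vector space $V$ with a homomorphism
$\exp$ onto the multiplicative group of an algebraically closed field $F$ of
characteristic zero.

B.~Zilber introduced these structures in \cite{Z1} and determined the theories
of the exponentially-algebraically closed ones, assuming his conjecture on
intersections with tori (CIT) from \cite{Z2}. In \cite{Z3} he removed the
assumption. The main theorem of that paper gives complete axioms, near model
completeness and superstability, and says that the kernel of $\exp$ carries
only its group structure. For the connection with the complex numbers see
\cite[\S7]{Z3}, \cite{G} and \cite{GK}. Our purpose is a simpler proof of the
theorem, which is stated in \ref{main}.

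The main difficulty is to express by first-order formulas that a finitely
generated $\Q$-subspace $A\subs V$ is {\em self-sufficient}, that is, that an
inequality of Schanuel type holds over $A$. In \cite{Z3} the formulas are built
by following a solution of an overdetermined system through atypical components
of intersections with cosets of tori. This takes a refined form of the weak
CIT, quotients by subtori, and a division into cases by fibre dimensions.

We show instead that self-sufficiency survives ultraproducts, so that the
formulas exist by compactness. Let $k$ be the algebraic closure of
$\Q(\exp A)$, and let $\Gamma$ be the group generated by $\exp A$ and the roots
of unity. An ultraproduct $\st V$ contains the chain
$$A\ \subs\ \ln\Gamma\ \subs\ \ln\st\Gamma\ \subs\ \ln\st k\ \subs\ \st V.$$
Each term is self-sufficient in the next, for a reason that takes a few lines.
The first and third steps are linear algebra, the second is Laurent's theorem,
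and the fourth is Ax's theorem. The same chain shows that a logarithm of a
nonstandard root of unity is generic over $A$. This replaces the separate proof
that saturated models have infinite dimension. The inequality behind the fourth
step also gives the axioms for exponential-algebraic closedness, which
\cite{Z3} imports from \cite{Z1}.

The idea of combining the theorems of Ax and Laurent is Zilber's, as are the
shape of the axioms and the plan of Section~\ref{s6}, which follows the usual
pattern of Hrushovski's construction. The closest later work we know is that of
J.~D.~Caycedo \cite{C} on green points and of Y.~Zhang \cite{Zh} on powers on
the unit circle; both use the weak CIT. Treating the kernel separately is an
idea found in \cite{KZ} and \cite{Zh}. Proposition~\ref{defect} is a numerical
form of the weak CIT, and its proof adapts the compactness arguments of Zilber
\cite{Z2}, B.~Poizat \cite{Po} and J.~Kirby \cite{K}. Reading Mordell--Lang as
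a statement about elementary extensions goes back to A.~Pillay \cite{Pi}; see
also \cite{DG}. The construction in \ref{eac} is standard, see \cite{Z1} and
\cite{Zh}. What we add is the chain and the way it organises the proof.

Apart from textbook algebra and model theory we use only the following two
results. For $m\in\Z^n$ we write $z^m=z_1^{m_1}\cdots z_n^{m_n}$.

\bpk\label{Ax} {\bf Theorem} (J.~Ax, \cite[Theorem 3]{Ax}).
{\em Let $D_1,\dots,D_t$ be derivations of a field $R$ of characteristic zero,
with common field of constants $C$. Let $y\in R^n$ and $z\in(R^\times)^n$
satisfy $D_ly_j=D_lz_j/z_j$ for all $l,j$, and suppose $z^m\notin C$ for all
non-zero $m\in\Z^n$. Then
$\trd(y,z/C)\ge n+\rk(D_ly_j)$.}
\epk

\bpk\label{La} {\bf Theorem} (M.~Laurent, \cite{La}).
{\em Let $\Gamma$ be a subgroup of finite rank of $\C^\times$ and let $W$ be a
subvariety of $(\C^\times)^n$. Then $W\cap\Gamma^n$ is covered by finitely many
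cosets $\gamma H\subs W$, with $\gamma\in\Gamma^n$ and $H$ an algebraic
subgroup.}

In particular, every zero in $\Gamma^n$ of a given non-zero polynomial
satisfies one of finitely many equations $z^m=g$, with $m\ne0$ and
$g\in\Gamma$. The same holds with any countable field of characteristic zero in
place of $\C$, since such a field embeds in $\C$.
\epk

\section{Preliminaries}

\bpk\label{PK} {\bf Definition.}
Fix a field $K$ of characteristic zero. The axioms $\PK$ describe the fields
with raising to powers $\F=(V,F,\exp)$ in which $\ker$, the kernel of $\exp$,
is elementarily equivalent to $(\Z,+)$.\footnote{In \cite{Z3} the space $V$ is
also required to have infinite dimension over $K$. This is automatic when the
predimension is bounded below, as one sees from logarithms of the primes.}
For $S\subs F^n$ put $\ln S=\exp^{-1}(S)$. The universe of $\F$ is $V$, and the
language $\LL_K$ consists of
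\begin{itemize}
\item the operations of a $\Q$-vector space;
\item a predicate for each {\em $K$-linear} $L\subs V^n$, that is, each
solution set of a homogeneous linear system over $K$;
\item a predicate $\ln W$ for each variety $W\subs(F^\times)^n$ over $\Q$.
\end{itemize}
The language $\LL_K^E$ has in addition a predicate for each existential
$\LL_K$-formula. The {\em dimension} of $L$ is the corank of its system. We
write $L(b)$ and $W(e)$ for the fibres obtained by fixing the last coordinates.

{\em Subspace} will mean $\Q$-subspace of $V$, and $KB$ is the $K$-span of $B$.
An {\em isomorphism} of subspaces is an $\LL_K$-isomorphism. This is a
$\Q$-linear bijection $B\to B'$ that induces isomorphisms $KB\to KB'$ of
$K$-spaces and $\Q(\exp B)\to\Q(\exp B')$ of fields. So the quantifier-free
type of a tuple $c$ over $B$ is given by the smallest $K$-affine space over $B$
that contains $c$, together with the algebraic loci of the points $\exp(c/N)$,
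$N\ge1$, over $\exp B$.

Let $\mu$ be the group of roots of unity. If $G\supseteq\mu$ is a divisible
subgroup of $F^\times$, then $\ln G$ is a subspace. In particular
$\ln\mu=\ssp_\Q(\ker)$.
\epk

\bpk {\bf Notation.}
The {\bf predimension} of a finite set $X$ over a set $B$ is
$$\delta(X/B)=\ld_K(X/B)+\trd(\exp X/\exp B)-\ld_\Q(X/B),$$
and $\delta(X)=\delta(X/0)$. It depends only on $\Q$-spans, so $X$ may also be
a subspace of finite dimension over $B$. For a single element it is at most
$1$. A subspace $B$ is {\bf self-sufficient} in a subspace $C\supseteq B$,
written $B\le C$, if $\delta(X/B)\ge0$ for all finite $X\subs C$. When $C=V$ we
also write $B\le\F$, or just call $B$ self-sufficient. A set or tuple is
self-sufficient if its $\Q$-span is.
\epk

\bpk\label{basic}
The predimension is additive in towers. Enlarging the base from $X\cap B$ to
$B$ does not change the $\Q$-dimension of a subspace $X$ and cannot raise the
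other two terms. Hence, for subspaces $A\subs B$ and $X\supseteq A$ of finite
dimension over $A$,
\begin{equation}\label{sub}
\delta(X/A)\ \ge\ \delta(X\cap B/A)+\delta(X/B).
\end{equation}
We use the following consequences freely.
\begin{itemize}
\item[(a)] The relation $\le$ is transitive, by (\ref{sub}). A directed union
of self-sufficient subspaces is self-sufficient, since dimensions have finite
character.
\item[(b)] If $A\le C$, $X\subs C$ and $\delta(X/A)=0$, then
$A+\ssp_\Q X\le C$, by additivity.
\item[(c)] If some $A\le V$ has finite dimension, then $\delta$ is bounded
below, since $\delta(X)\ge\delta(X\cap A)\ge-\dim A$. If $\delta$ is bounded
below, then each finite subset of a subspace $B$ lies in a finite-dimensional
$B_0\le B$: choose $B_0$ with $\delta(B_0)$ least.
\end{itemize}
\epk

\bpk\label{Ed} {\bf Definition.}
The kernel is {\bf $K$-free} if $\delta(X)=0$ for all finite $X\subs\ker$. The
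class $\E_d$ consists of the models of $\PK$ with $K$-free kernel in which
$\delta(X/\ker)\ge-d$ for all finite $X$.

In \cite{Z3} the condition on the kernel is recorded, in Remark 2.5, as a
property of all members of $\E_d$. We make it part of the definition. No case
of the theorem is lost, because its conclusion implies the condition; see
\ref{necessary}.

A structure $\F\in\E_d$ is {\bf exponentially-algebraically closed} if it is
existentially closed in every $\F_1\in\E_d$ with $\F\le\F_1$. These structures
form the class $\EAC_d$.
\epk

\bpk
All ultraproducts are taken along a fixed non-principal ultrafilter on $\N$ and
are marked by a star. An element $x$ of an ultraproduct is represented by a
sequence $x(i)$, and ``almost all $i$'' refers to the ultrafilter.
\epk

\section{Linear independence in $V$}

\bpk\label{free} {\bf Definition.}
For subspaces $A\subs B$, call $B$ {\bf $K$-free over $A$} if
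$\ld_K(X/A)=\ld_\Q(X/A)$ for all finite $X\subs B$. This says that
$K\otimes_\Q(B/A)\to V/KA$ is injective. Equivalently, for all
$\Q$-independent $\lambda_1,\dots,\lambda_n\in K$ and all $x\in B^n$,
\begin{equation}\label{crit}
\lambda\cdot x\in KA\quad\Longrightarrow\quad x\in A^n.
\end{equation}
In this situation $A\le B$ and $B\cap KA=A$. By additivity of dimensions, $B$
is also $K$-free over every intermediate subspace.

The kernel is $K$-free exactly when $\ln\mu$ is $K$-free over $0$. By
(\ref{crit}) this is expressed by universal sentences.
\epk

\bpk\label{lnk} {\bf Lemma.}
{\em Let $A\le V$ and let $k$ be the algebraic closure of $\Q(\exp A)$. Then
$\ln k$ is $K$-free over $A$, and $\ln k\le V$.}

\pf For finite $X\subs\ln k$ we have
$0\le\delta(X/A)=\ld_K(X/A)-\ld_\Q(X/A)\le0$. This is the first assertion, and
the second follows by \ref{basic}(a),(b). \qed
\epk

\bpk\label{ker} {\bf Lemma.}
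{\em If a finite tuple is self-sufficient in every elementary extension of
$\F\models\PK$, then the kernel of $\F$ is $K$-free.}

\pf Let $A$ be the span of the tuple and let $\lambda\in K^n$ be
$\Q$-independent. By \ref{lnk}, the definable group
$\{u\in\ker^n:\lambda\cdot u=0\}$ lies in the countable set $A^n$ in every
elementary extension. So it is finite, and being torsion-free it is zero. \qed
\epk

\section{Multiplicative relations in ultraproducts}

Let $k$ be an algebraically closed subfield of $F$ and $z\in(F^\times)^n$.
Write $\rk(z/k)$ for the rank of the group generated by the coordinates of $z$
in $F^\times/k^\times$. The {\bf defect} of $z$ over $k$ is
$$\dft(z/k)=\rk(z/k)-\trd(z/k).$$
Adding a coordinate cannot lower the defect, since a coordinate that raises the
transcendence degree also raises the rank.

\bpk\label{defect} {\bf Proposition.}
{\em Let $k_i\subs F_i$ be algebraically closed fields of characteristic zero
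and let $z(i)\in(F_i^\times)^n$. Then
$$\dft(z/\st k)\le\dft(z(i)/k_i)\quad\mbox{for almost all }i.$$}

\pf Pass to a maximal subtuple of $z$ that is multiplicatively independent over
$\st k$. This preserves the left side and does not raise the right side, so we
may assume $\rk(z/\st k)=n$. We may also assume that $r=\rk(z(i)/k_i)$ and
$t=\trd(z(i)/k_i)$ do not depend on $i$, and that the first $r$ coordinates of
$z(i)$ are multiplicatively independent over $k_i$.

Fix $i$ and drop it from the notation for the moment. Let $D_1,\dots,D_t$ be
the partial derivatives on $k(z)$ with respect to a transcendence basis over
$k$ chosen among the $z_j$. Their common constants are $k$, and the matrix
$(D_lz_j/z_j)$ has rank $t$. Adjoin indeterminates $y_1,\dots,y_r$ and put
$D_ly_j=D_lz_j/z_j$. For $j>r$ there is a relation
$z_j^N\in k^\times z_1^{m_1}\cdots z_r^{m_r}$ with $N\ge1$, and we put
$y_j=(m_1y_1+\dots+m_ry_r)/N$. Then $D_ly_j=D_lz_j/z_j$ for all $j\le n$.

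Take the ultraproduct of these differential fields, and let $C\supseteq\st k$
be its field of constants. If $z^m\in C$, then $z(i)^m\in k_i$ for almost all
$i$, so $m=0$. Each $y_j$ is a linear combination of $y_1,\dots,y_r$ over
$\st\Q\subs C$. Ax's theorem gives
$$n+t\ \le\ \trd(y,z/C)\ \le\ r+\trd(z/\st k),$$
that is, $\dft(z/\st k)\le r-t$. \qed
\epk

\bpk {\bf Definition.}
Let $L\subs V^n$ be $K$-linear and let $W\subs(F^\times)^n$ be an irreducible
variety. The pair $(L,W)$ is {\bf free} if $L$ lies in no proper $\Q$-linear
subspace of $V^n$ and $W$ lies in no coset of a proper algebraic subgroup. It
is {\bf normal} if, for every integer matrix $M$ with $n$ columns,
\begin{equation}\label{normal}
\dim ML+\dim W^M\ \ge\ \rk M.
\end{equation}
Here $W^M$ is the image of $W$ under the monomial map $z\mapsto z^M$.
\epk

\bpk\label{definable} {\bf Corollary.}
{\em Fix $L$ and a variety $W\subs(F^\times)^{n+l}$ over $\Q$. The condition
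``$W(e)$ is irreducible and $(L,W(e))$ is free and normal'' is expressed by a
quantifier-free formula in $e$ in the language of fields.}

\pf Irreducibility and dimension are definable in families. An irreducible
$W(e)$ lies in no coset of a proper subgroup exactly when the $n$-fold product
$W(e)\cdots W(e)$ has dimension $n$. Each instance of (\ref{normal}) is
definable, so it remains to show that finitely many instances imply the rest.
If not, there are irreducible $W(e(i))$ over fields $F_i$ such that no pair
$(L,W(e(i)))$ is normal, while the pair $(L,W(e))$ over $\st F$ is normal. We
may assume that all these varieties have the same dimension $w$.

Let $z(i)$ be a generic point of $W(e(i))$ over $F_i$. Algebraic independence
passes to ultraproducts, so $z$ is generic in $W(e)$ over $\st F$. Let $M_i$
violate (\ref{normal}) for $W(e(i))$, and let $k_i$ be the algebraic closure of
$F_i(z(i)^{M_i})$. Adding to $M_i$ a row $m$ with $z(i)^m\in k_i$ preserves the
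violation, since $\dim M_iL$ grows by no more than $\rk M_i$ does. So assume
that the rows of $M_i$ generate the group $\{m:z(i)^m\in k_i\}$.

Let the rows of $M$ generate $\{m:z^m\in\st k\}$. For almost all $i$ they are
combinations of the rows of $M_i$, so $\dim ML\le\dim M_iL$. Since $\st k$
contains $\st F(z^M)$, Proposition~\ref{defect} gives, for almost all $i$,
\begin{align*}
(n-\rk M)-(w-\dim W(e)^M)&\le\dft(z/\st k)\le\dft(z(i)/k_i)\\
&=(n-\rk M_i)-(w-\dim W(e(i))^{M_i}).
\end{align*}
Adding the two inequalities shows that $M$ violates (\ref{normal}) for $W(e)$,
a contradiction. \qed
\epk

\section{The axioms}

\bpk\label{setting}
Let $a$ be a finite self-sufficient tuple in some model of $\PK$ with $K$-free
kernel, and let $\qftp_a$ be its quantifier-free type. Denote by $\CC_a$ the
class of pairs $(\F,b)$ in which $\F$ is a model of $\PK$ with $K$-free kernel
and $b$ is a self-sufficient realisation of $\qftp_a$.

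Take a sequence $(\F_i,b_i)$ in $\CC_a$. Identify all the $b_i$ with $a$. We
may then regard $A=\ssp_\Q a$, the space $KA$ and the countable field
$k=\Q(\exp A)^{\rm alg}$ as common to all the $\F_i$. The group
$\Gamma=\mu\cdot\exp A\subs k^\times$ is divisible and of finite rank. The
ultrapowers $\st\mu\subs\st\Gamma\subs\st k$ lie in the field of the
ultraproduct $\st\F$, and in $\st\F$ we put
$$B_0=A,\quad B_1=\ln\Gamma,\quad B_2=\ln\st\Gamma,\quad B_3=\ln\st k,\quad
B_4=\st V.$$
\epk

\bpk\label{chain} {\bf Proposition.}
{\em
\begin{itemize}
\item[(i)] $B_0\le B_1\le B_2\le B_3\le B_4$. Hence $(\st\F,a)\in\CC_a$.
\item[(ii)] If $\exp c\in\st\mu\setminus\mu$, then $\delta(c/A)=1$ and
$A+\Q c\le\st V$.
\end{itemize}}

\pf Throughout, $\lambda\in K^n$ is $\Q$-independent.

\smallskip
{\bf Step 1.} {\em The space $A+\ln\st\mu$, which contains $B_1$, is $K$-free
over $A$.}

It suffices to check (\ref{crit}) for $x\in(\ln\st\mu)^n$. Suppose
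$\lambda\cdot x=v\in KA$. For almost all $i$ the tuple $x(i)$ lies in
$(\ln\mu)^n$ and satisfies $\lambda\cdot x(i)=v$, so $x(i)\in A^n$ by
\ref{lnk}. As the kernel is $K$-free, this equation has at most one solution in
$(A\cap\ln\mu)^n$. So $x(i)$ is the same for almost all $i$, and $x\in A^n$.

\smallskip
{\bf Step 2.} {\em $\delta(X/B_1)=\ld_K(X/B_1)$ for finite $X\subs B_2$.}

Let $x$ be a $\Q$-basis of $X$ over $B_1$ and $z=\exp x$. If $z$ were a zero of
a non-zero polynomial over $k$, so would be almost all the $z(i)$, whose
coordinates lie in $\Gamma$. By Laurent's theorem, almost all of them would
satisfy a single equation $z(i)^m=g$ with $m\ne0$ and $g\in\Gamma$. Then
$m\cdot x\in B_1$, contrary to the choice of $x$. So $z$ is algebraically
independent over $k$, and the last two terms of $\delta(X/B_1)$ cancel.

\smallskip
{\bf Step 3.} {\em $B_3$ is $K$-free over $B_2$.}

In each $\F_i$ the space $\ln k$ is $K$-free over $A$ by \ref{lnk}, hence over
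$\ln\Gamma$. If $x\in B_3^n$ and $\lambda\cdot x\in KB_2$, then
$\lambda\cdot x(i)\in K\ln\Gamma$ for almost all $i$. So
$x(i)\in(\ln\Gamma)^n$ for almost all $i$, and $x\in B_2^n$.

\smallskip
{\bf Step 4.} {\em $B_3\le B_4$.}

Let $x$ be a finite tuple in $\st V$. A $K$-linear relation on $x$ over $B_3$
gives one with the same coefficients on $x(i)$ over $\ln k$, for almost all
$i$. Together with \ref{defect} and \ref{lnk} this yields, for almost all $i$,
\begin{align*}
\delta(x/B_3)&=\ld_K(x/B_3)-\dft(\exp x/\st k)\\
&\ge\ld_K(x(i)/\ln k)-\dft(\exp x(i)/k)=\delta(x(i)/\ln k)\ge0.
\end{align*}

The four steps give $A\le\st V$. The other conditions defining $\CC_a$ are
first-order, so (i) is proved.

For (ii), note that $\st\mu\cap k=\mu$, so $c\in B_2\setminus B_1$. By Step 1
the space $A+\ln\st\mu$ is $K$-free over $B_1$, so $c\notin KB_1$. For any
finite-dimensional $X\supseteq A+\Q c$, inequality (\ref{sub}), part (i) and
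Step 2 now give
$$\delta(X/A)\ \ge\ \sum_{j=0}^3\delta(X\cap B_{j+1}/B_j)\ \ge\
\ld_K(X\cap B_2/B_1)\ \ge\ 1.$$
Since $\delta(c/A)\le1$, both assertions follow. \qed
\epk

\bpk\label{sch} {\bf Definition.}
Let $a$ have length $l$. A $K$-linear $L\subs V^{n+l}$ and a variety
$W\subs(F^\times)^{n+l}$ over $\Q$ form a {\bf special} pair if the fibres
$L(a)$ and $W(\exp a)$ are non-empty and
$$\dim L(a)+\dim W(\exp a)<n.$$
This depends only on $\qftp_a$.

Let $(L,W)$ be special and $(\F,b)\in\CC_a$. If $x\in L(b)$ and
$\exp x\in W(\exp b)$, then $\ld_\Q(x/b)<n$, because $\delta(x/b)\ge0$. So $x$
satisfies one of the countably many equations $m\cdot x=q\cdot b$ with
$m\in\Z^n\setminus\{0\}$ and $q\in\Q^l$. Finitely many of these equations
suffice for the whole class $\CC_a$. Otherwise, take for each $i$ a member with
a solution that avoids the first $i$ equations. The ultraproduct has a solution
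that avoids them all, contrary to \ref{chain}(i).

We can therefore choose a formula
$$\Phi_{L,W}(y):=\ \forall x\,\Big((x,y)\in L\cap\ln W\ \to\
\bigvee_{j\le s}m_j\cdot x=q_j\cdot y\Big),$$
with all $m_j\neq0$, that holds of $b$ whenever $(\F,b)\in\CC_a$. Put
$$\stp_a(y)=\qftp_a(y)\cup\{\Phi_{L,W}(y):(L,W)\mbox{ special}\}.$$
The axioms $\SCH_a$ are the sentences $\exists y\bigwedge S(y)$, for finite
$S\subs\stp_a$. We write $\SCH_A$ when $a$ enumerates a finite set $A$.
\epk

\bpk\label{sttp} {\bf Theorem.}
{\em In a model $\F$ of $\PK$, a tuple $b$ realises $\stp_a$ if and only if
$(\F,b)\in\CC_a$.}

\pf One direction holds by construction. Suppose $b$ realises $\stp_a$ and
$\delta(x/b)<0$, where we may take $x$ to be $\Q$-independent over $b$. Let $L$
be the smallest $K$-linear space containing $(x,b)$, and $W$ the locus of
$\exp(x,b)$ over $\Q$. This pair is special, and $x$ refutes $\Phi_{L,W}(b)$.
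So $b\le\F$. The same holds in every elementary extension, so the kernel is
$K$-free by \ref{ker}. \qed

\smallskip
A model of $\PK+\SCH_a$ has an elementary extension realising $\stp_a$. Hence
its kernel is $K$-free and, by \ref{basic}(c), its predimension is bounded
below.
\epk

\bpk\label{generic} {\bf Corollary.}
{\em Let $\F\models\PK$ have $K$-free kernel and let $B\le\F$ have finite
dimension.
\begin{itemize}
\item[(i)] $B$ is self-sufficient in every elementary extension of $\F$.
\item[(ii)] If $\F$ is $\aleph_1$-saturated, there is $c\in V$ with
$\delta(c/B)=1$ and $B+\Q c\le\F$.
\end{itemize}}

\pf For (i), apply \ref{sttp} to a basis $b$ of $B$. For (ii), choose $c'(i)$
with $\exp c'(i)$ of order $i$. By \ref{chain}(ii), the element $c'$ of the
ultrapower has the required properties there. Let $c\in V$ realise the type of
$c'$ over $b$. Then $(b,c)$ realises $\stp_{(b,c')}$, and \ref{sttp} applies.
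\qed
\epk

\bpk {\bf Definition.}
The axioms $\EC$ say the following. For every free normal pair $(L,W)$ in $n$
variables, all $v\in V^n$, all $b_1,\dots,b_s\in V$ and all non-zero
$m_1,\dots,m_s\in\Z^n$, there is $x$ such that
\begin{equation}\label{EC}
x\in L+v,\qquad\exp x\in W,\qquad m_j\cdot x\ne b_j\quad(j\le s).
\end{equation}
By \ref{definable} this is a scheme of $\forall\exists$-sentences.
\epk

\bpk\label{eac} {\bf Proposition.}
{\em Every $\F\in\EAC_d$ satisfies $\EC$.}

\pf It suffices to solve (\ref{EC}) in some $\F_1\in\E_d$ with $\F\le\F_1$. Let
$\kappa=|V|$. Take a $K$-space $V_1$ of dimension $\kappa$ over $V$, and an
algebraically closed field $F_1$ of transcendence degree $\kappa$ over $F$. In
these, choose $x$ generic in $L+v$ over $V$ and $z$ generic in $W$ over $F$.

By freeness, $x$ is $\Q$-independent over $V$ and $z$ is multiplicatively
independent over $F$. Since $F_1^\times$ is divisible, $\exp$ extends to
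$D=V+\ssp_\Q x$ with $\exp x=z$. The kernel is unchanged, and $x$ solves
(\ref{EC}). Normality says that $\delta(Mx/V)\ge0$ for all $M$, so $V\le D$.

We now enlarge $D$ one dimension at a time. While $D$ has dimension less than
$\kappa$ over $V$, we can make either of two choices:
\begin{itemize}
\item given $u\in V_1\setminus D$, choose $w\in F_1$ transcendental over
$\exp D$;
\item given $w\in F_1^\times\setminus\exp D$, choose $u\in V_1\setminus KD$.
\end{itemize}
In both cases extend $\exp$ to $D+\Q u$ with $\exp u=w$. Then
$\delta(u/D)\ge0$, so $D\le D+\Q u$. The kernel is unchanged: $\exp D$ is
divisible and contains $\mu$, so it contains no non-zero power of $w$.

Running through $V_1$ and $F_1^\times$ in $\kappa$ steps, we obtain a model
$\F_1$ of $\PK$ with the same kernel and with $\F\le\F_1$. It lies in $\E_d$ by
(\ref{sub}), applied to $\ln\mu\subs V$. \qed
\epk

\section{Completeness, quantifier elimination and superstability}\label{s6}

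\bpk\label{extend} {\bf Lemma.}
{\em Let $\F\models\PK$, and let $\F'$ be an $\aleph_1$-saturated model of
$\PK+\EC$ with $K$-free kernel. Let $B\le C$ be finite-dimensional subspaces of
$V$. Then every isomorphism $\varphi$ from $B$ onto a subspace $B'\le\F'$
extends to an isomorphism from $C$ onto a self-sufficient subspace of $\F'$.}

\pf By induction on $\dim C/B$, it is enough to extend $\varphi$ to some $D$
with $B\subsetneq D\le C$, keeping the image self-sufficient. Let $k$ and $k'$
be the algebraic closures of $\Q(\exp B)$ and $\Q(\exp B')$. Fix isomorphisms
$KB\to KB'$ and $k\to k'$ extending those given by $\varphi$, and denote them
also by $\varphi$.

\smallskip
{\bf Case 1.} {\em $\delta(D/B)>0$ whenever $B\subsetneq D\subs C$.}

Any $c\in C\setminus B$ has $\delta(c/B)=1$ and $B+\Q c\le C$. Let $c'$ be
given by \ref{generic}(ii) for $B'$. We have $c\notin KB$ and
$\exp c\notin k$, and likewise for $c'$ over $B'$. So $c\mapsto c'$ extends
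$\varphi$ as required.

\smallskip
{\bf Case 2.} {\em $\delta(D/B)=0$ for some $D$ with $B\subsetneq D\subs C$.}

Take $D$ minimal. Then $D\le C$ by \ref{basic}(b). Let $c=(c_1,\dots,c_n)$ be a
$\Q$-basis of $D$ over $B$. Let $L+v$, with $v\in(KB)^n$, be the smallest
$K$-affine space over $B$ containing $c$, and let $W_N$ be the locus of
$\exp(c/N)$ over $k$. Consider in $\F'$ the conditions
\begin{gather*}
x\in L+\varphi(v),\qquad\exp(x/N)\in\varphi(W_N)\quad(N\ge1),\\
m\cdot x\ne b\quad(m\in\Z^n\setminus\{0\},\ b\in B').
\end{gather*}
We claim they are finitely satisfiable. The condition for $N$ implies those for
its divisors, so only one $N$ need be considered at a time.
\begin{itemize}
\item If $n=1$ and $c\in KB$, then $\exp c\notin k$, so $W_N$ is the whole
multiplicative group. Take $x=\varphi(c)$.
\item If $n=1$ and $c\notin KB$, then $L=V$ and $W_N$ is a point. Infinitely
many $x$ have the prescribed value of $\exp(x/N)$.
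\item If $n>1$, then $\delta(m\cdot c/B)=1$ for all $m\ne0$ by minimality, so
$(L,W_N)$ is free. It is normal because
$$\dim ML+\dim W_N^M-\rk M=\delta(Mc/B)\ge0.$$
The pair $(L,\varphi(W_N))$ is then also free and normal, and we apply $\EC$ to
find $x/N$.
\end{itemize}
By saturation some $c'$ satisfies all the conditions. It is $\Q$-independent
over $B'$, and $B'\le\F'$, so
$$0\ \le\ \delta(c'/B')\ \le\ \dim L+\dim W_1-n\ =\ \delta(c/B)\ =\ 0.$$
Hence $c'$ is generic in $L+\varphi(v)$ over $B'$, and each $\exp(c'/N)$ is
generic in $\varphi(W_N)$ over $k'$. So $c\mapsto c'$ extends $\varphi$ to an
isomorphism. Its image is self-sufficient by \ref{basic}(b). \qed
\epk

\bpk\label{elementary} {\bf Corollary.}
{\em An isomorphism between self-sufficient subspaces of two models of
$\PK+\SCH_a+\EC$ is elementary.}

\pf By \ref{basic}(a),(c) we may assume the subspaces have finite dimension. By
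\ref{generic}(i) we may assume the models are $\aleph_1$-saturated. The
isomorphisms between finite-dimensional self-sufficient subspaces then form a
back-and-forth system, by \ref{basic}(c) and \ref{extend}. \qed
\epk

\bpk\label{main} {\bf Main Theorem} (Zilber, \cite[6.9]{Z3}).
{\em Let $\F\in\EAC_d$, let $A$ be a finite self-sufficient subset of $\F$, and
let $T=\PK+\SCH_A+\EC$.
\begin{itemize}
\item[(i)] $T$ axiomatises the complete theory of $\F$.
\item[(ii)] $T$ eliminates quantifiers in the language $\LL_K^E$.
\item[(iii)] $T$ is superstable.
\item[(iv)] In a model of $T$, every subset of $\ker^n$ definable with
parameters is definable with parameters in the group $(\ker,+)$.
\end{itemize}}

\pf (i) We have $\F\models T$ by \ref{sttp} and \ref{eac}. Any two models of
$T$ have elementary extensions containing self-sufficient copies of $A$, and
these extensions are elementarily equivalent by \ref{elementary}.

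(ii) By compactness it suffices to show that tuples $b,b'$ in
$\aleph_1$-saturated models have the same type if they satisfy the same
existential formulas. Let $\partial(b)$ be the least value of $\delta(bc)$ over
finite tuples $c$, and choose $c$ attaining it. By saturation there is $c'$
such that $b'c'$ has the same quantifier-free type as $bc$. So
$\partial(b')\le\delta(b'c')=\partial(b)$, and by symmetry equality holds. Thus
$bc$ and $b'c'$ are both self-sufficient, and \ref{elementary} applies.

\smallskip
For the remaining parts let $\F$ be any model of $T$, and let $\F_1\succ\F$ be
$|V|^+$-saturated. By \ref{basic}(c), $V$ is a directed union of
finite-dimensional self-sufficient subspaces. So $V\le V_1$ by
\ref{generic}(i).

(iii) Let $|V|=\kappa\ge|K|+2^{\aleph_0}$. Each element of $V_1$ belongs to a
finite tuple $c$ with $V+\ssp_\Q c\le V_1$, obtained by minimising
$\delta(c/V)$. By \ref{elementary}, the type of such a tuple over $V$ is
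determined by its quantifier-free type. There are at most $\kappa$ choices for
the $K$-affine locus of $c$ and for the locus $W$ of $\exp c$. The locus of
$\exp(c/N)$ is one of the finitely many components of the preimage of $W$ under
the $N$-th power map. So there are at most $\kappa\cdot2^{\aleph_0}=\kappa$
types over $V$, and $T$ is stable in every such $\kappa$.

(iv) Let $\ker_1$ be the kernel of $\F_1$. Suppose $u,u'\in\ker_1^n$ have the
same type over $\ker$ in the group $\ker_1$. By compactness it suffices to show
that they have the same type over $V$ in $\F_1$.

If $m\in\Z^n$ and $m\cdot u\in V$, then $m\cdot u\in\ker$, so
$m\cdot u'=m\cdot u$, and symmetrically. Hence $u\mapsto u'$ defines a
$\Q$-linear bijection $V+\ssp_\Q u\to V+\ssp_\Q u'$ over $V$. By \ref{lnk} both
spaces are $K$-free over $V$. So the bijection extends $K$-linearly, and both
spaces are self-sufficient by \ref{basic}(b). Each of the $N$ cosets of
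$N\ker_1$ in $\ker_1$ meets $\ker$, so $u\equiv u'$ modulo $N\ker_1$. Thus
$\exp(u/N)=\exp(u'/N)$ for all $N$. The bijection is therefore an isomorphism,
and it is elementary by \ref{elementary}. \qed
\epk

\bpk {\bf Remark.}
The axioms in \cite{Z3} are written differently from ours. We check that part
(i) holds for any axioms with the properties required of them there.

For $\SCH_a$, the requirement \cite[5.9]{Z3} is that it state the consistency
of a type, satisfied by $a$, whose realisations in models of $\PK$ are
self-sufficient and satisfy $\qftp_a$. By \ref{ker} and \ref{sttp}, any such
type implies our $\stp_a$ modulo $\PK$.

For $\EC$, the requirement \cite[2.11]{Z3} is that it define $\EAC_d$ inside
$\E_d$. Any such axioms imply ours modulo $\PK+\SCH_a$, by \ref{eac}, once we
know that all models of $\PK+\SCH_a$ lie in $\E_d$. To see this, let
$(\F,a)\in\CC_a$, and put $A=\ssp_\Q a$ and $Z=\ln\mu$. By \ref{lnk} and
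\ref{basic}, $A+Z$ is self-sufficient and $K$-free over $A$. So, by
(\ref{sub}), the least value of $\delta(X/Z)$ is attained with
$A\cap Z\subs X\subs A$. For such $X$ we have
$\delta(X/Z)=\delta(X/A\cap Z)$, because $KA\cap KZ=K(A\cap Z)$. Thus
membership in $\E_d$ is decided by $\qftp_a$. It passes to elementary
substructures, since shrinking the kernel in this way does not change
$\ld_\Q(X/\ker)$ and cannot lower the other two terms.

Finally, our $\EC$ itself meets the requirement. Let $\F\in\E_d$ satisfy $\EC$
and let $\F\le\F_1$. By (\ref{sub}), $\delta\ge-d$ on $\F$. So the parameters of
a quantifier-free formula over $\F$ lie in a finite-dimensional $B\le\F$. By
\ref{extend}, a solution in $\F_1$ can be copied over $B$ into an elementary
extension of $\F$. Hence $\F\in\EAC_d$.
\epk

\bpk\label{necessary} {\bf Remark.}
Part (iv) fails in every model of $\PK$ whose kernel is not $K$-free. In such a
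model the group $H=\{u\in\ker^n:\lambda\cdot u=0\}$ is infinite for some
$\Q$-independent $\lambda\in K^n$. The sets definable in $(\ker,+)$ are Boolean
combinations of linear equations and congruences over $\Z$. So each infinite
one contains two points whose difference is a non-zero tuple
$(m_1w,\dots,m_nw)$, with $m\in\Z^n$ and $w\in\ker$. But $H$ contains no such
tuple, since $\lambda\cdot m\ne0$.
\epk

\end{document}
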